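# Provably Physical-Constraint-Preserving Schemes for Relativistic MHD with Accuracy Independent of the Magnetization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct explicit schemes of arbitrarily high order for three-dimensional relativistic magnetohydrodynamics (RMHD) whose accuracy does not deteriorate as the magnetization σ tends to infinity. The schemes are conservative, discretely divergence-free and physical-constraint-preserving (PCP). For smooth solutions, we bound the error in the velocity and the *relative* errors in density and pressure with constants independent of σ. The work per time step depends on σ only through log σ. We also prove that a natural class of conservative schemes with a fixed stencil cannot have this property. The analysis rests on a discrete Poynting theorem, which keeps the truncation error of the field out of the gas energy and the field-aligned momentum. At the PDE level, we show that the lifespan of smooth solutions has a lower bound independent of σ, and that arbitrary weak solutions converge to force-free electrodynamics while the limit is smooth. In semi-discrete form, the schemes inherit this last property even when the gas contains shocks.

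## 1. Introduction

This paper concerns the computation of strongly magnetized relativistic plasmas, such as those in compact-object magnetospheres and jets. On the unit torus $\mathbb T^3$, with the speed of light equal to one, the RMHD equations are

$$
U_t+\sum_{a=1}^3\partial_aF_a(U)=0,\qquad \nabla\cdot B=0,\qquad U=(D,m,B,\mathcal E). \tag{1.1}
$$

Let $\rho,p,v$ be the rest-mass density, pressure and velocity. Set $W=(1-|v|^2)^{-1/2}$ and $w=\rho H$. We use the ideal equation of state $H=1+\Gamma p/((\Gamma-1)\rho)$ with $\Gamma\in(1,2]$. In terms of the electric field $E=-v\times B$ and the coordinate vectors $n_a$,

$$
\begin{aligned}
U&=U^g+\big(0,\ E\times B,\ B,\ \tfrac12(|E|^2+|B|^2)\big),\\
F_a&=F_a^g+\big(0,\ \tfrac12(|E|^2+|B|^2)n_a-E_aE-B_aB,\ n_a\times E,\ (E\times B)_a\big).
\end{aligned}
$$

The gas parts are

$$
U^g=(D,m_g,0,\mathcal E_g)=(\rho W,\ wW^2v,\ 0,\ wW^2-p),\qquad F_a^g=(Dv_a,\ v_am_g+pn_a,\ 0,\ m_{g,a}).
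$$

We omit their zero slot when convenient. A state is admissible, $U\in\mathcal G$, if $\rho>0$, $p>0$ and $|v|<1$. A scheme is PCP if its solutions stay in $\mathcal G$.

The strongly magnetized regime is described by

$$
|B|\sim1,\qquad (\rho,p)=\beta(\tilde\rho,\tilde p),\qquad \tilde\rho,\tilde p\sim 1,\qquad \beta=1/\sigma\in(0,1]. \tag{1.2}
$$

The gas variables are then recovered as a small difference of conserved quantities of order one. A truncation error $h^k$ can become a relative error $\sigma h^k$ in the pressure, or push the state out of $\mathcal G$.

The second danger has received much attention. Wu and Tang [17] characterized $\mathcal G$ and linked the PCP property to a discrete divergence condition. Wu and Shu [15] obtained provably PCP high-order schemes in several dimensions, at the cost of a nonconservative source term, and ran them at plasma beta $2.5\times10^{-10}$. Later work on Newtonian MHD has combined positivity with exact divergence control [5, 12, 19] and with entropy stability [2]; see the survey [18]. A PCP guarantee, however, does not say whether the positive pressure it delivers is close to the true one.

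Several methods address this loss of accuracy. They include switching to force-free evolution [3], splitting off the force-free field [9], and enforcing consistency with Poynting's theorem [1]. To our knowledge, no RMHD scheme has been proved to converge uniformly in σ, and the force-free limit itself [8] has been treated only formally.

We make four contributions.

1. We show that the PDE problem is well behaved as $\sigma\to\infty$. Smooth solutions exist on a time interval independent of σ (Theorem 2.2). Weak solutions approach a smooth force-free solution at the rate $\sigma^{-1/2}$ (Theorem 2.3).

2. We prove an obstruction. For explicit conservative schemes with a fixed stencil and a linearizable flux, an accurate gas energy requires the mesh size to shrink like a power of $1/\sigma$ (Theorem 2.4).

3. We construct conservative, discretely divergence-free schemes that are PCP for all admissible, discretely divergence-free data (Theorems 4.2 and 4.3). For every $r\ge2$ they satisfy
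$$
\Big\|\frac{\rho_h}{\rho}-1\Big\|+\Big\|\frac{p_h}{p}-1\Big\|+\|v_h-v\|\le Ch^{2r-1},\qquad \|B_h-B\|\le Ch^{2r}
$$
on smooth solutions, for $h\le h_0$. **Both $C$ and $h_0$ are independent of σ.** This is our main result (Theorem 4.4). The obstruction is avoided by letting the order in time grow logarithmically.

4. We show that the semi-discrete schemes keep the total gas energy of order $1/\sigma$ for arbitrarily rough gas data, as long as the force-free solution is smooth (Theorem 4.5).

Several ingredients come from earlier work. High-order differencing of two-point fluxes is due to LeFloch, Mercier and Rohde [10], and product averages are familiar from split-form methods [6]. The principle that the magnetic discretization should leave the gas entropy unchanged appears in Newtonian MHD in [5, 12]. We also use the relative entropy method [4], bar states [7], and Strang's combination of consistency with inverse inequalities [13].

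## 2. Auxiliary observations on the strongly magnetized regime

### 2.1. The PDE level

Let $g=(\tilde p,v,S)$ with $S=(\Gamma-1)^{-1}\log(\tilde p\tilde\rho^{-\Gamma})$. By homogeneity, $U^g=\beta\,\mathcal U(g)$ and $F^g_a=\beta\,\mathcal F_a(g)$, where $\mathcal U$ and $\mathcal F_a$ do not depend on $\beta$. Define

$$
(R_D,R,R_{\mathcal E})=\partial_t\mathcal U(g)+\nabla\cdot\mathcal F(g),\qquad q=\nabla\cdot E,\qquad J=\nabla\times B-E_t,
$$

and the Lorentz force $f=qE+J\times B=(J-qv)\times B$. By Poynting's theorem, (1.1) is equivalent to

$$
R_D=0,\qquad \beta R=f,\qquad \beta R_{\mathcal E}=J\cdot E,\qquad B_t+\nabla\times E=0,\qquad\nabla\cdot B=0. \tag{2.1}
$$

Since $J\cdot E=v\cdot f$ and $B\cdot f=0$, the system contains three equations free of $\beta$:

$$
R_D=0,\qquad R_{\mathcal E}=v\cdot R,\qquad B\cdot R=0. \tag{2.2}
$$

Our schemes will satisfy (2.2) exactly at the semi-discrete level.

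The first law of thermodynamics reads

$$
(p/\rho)\,D\,dS=W(d\mathcal E_g-v\cdot dm_g)-H\,dD. \tag{2.3}
$$

Thus the first two equations in (2.2) transport $S$. Writing $D_t=\partial_t+v\cdot\nabla$ and $\tilde w=w/\beta$, we obtain

$$
\begin{aligned}
&(\Gamma\tilde p)^{-1}D_t\tilde p+W^2v\cdot D_tv+\nabla\cdot v=0,\\
&W^2v\,D_t\tilde p+\tilde wW^2(I+W^2v\otimes v)D_tv+\nabla\tilde p=R,\qquad D_tS=0 .
\end{aligned}
$$

This has the symmetric form

$$
A_0(g)g_t+\sum_aA_a(g)\partial_ag=(0,R,0), \tag{2.4}
$$

and $A_0>0$ because $\tilde w>\Gamma\tilde p$. Consequently $\mathsf L=A_0(\partial_g\mathcal U)^{-1}$ satisfies

$$
\mathsf L\,\partial_g\mathcal F_a=A_a,\qquad \mathsf L(0,\phi,v\cdot\phi)^\top=(0,\phi,0)^\top\quad(\phi\in\mathbb R^3). \tag{2.5}
$$

Set $\mathsf P=\operatorname{diag}(0,\ |B|^2I-B\otimes B,\ 0)$. For $B\ne0$, its kernel consists of the vectors whose velocity part is parallel to $B$. Throughout, $\mathcal K$ denotes a compact subset of $\{(g,B):\tilde p>0,\ |v|<1,\ B\ne0\}$.

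**Lemma 2.1.**

(a) *At fixed $B$, the Jacobian of $(D,m,\mathcal E)$ with respect to $g$ is $\mathsf L^{-1}(\beta A_0+\mathsf P)$.*

(b) *For $B\neq0$, system (2.1) expresses $g_t$ linearly in $\nabla\cdot\mathcal F$, $\nabla\times B$, $\nabla\times E$ and $\nabla\cdot E$. The coefficients are analytic in $(g,B,\beta)$ for $\beta\in[0,1]$, including $\beta=0$.*

*Proof.* A variation $dv$ changes $(E\times B,\frac12|E|^2)$ by $(\phi,v\cdot\phi)$, where $\phi=(|B|^2I-B\otimes B)dv$. With (2.5), this gives (a).

Substituting $E_t=-v_t\times B+v\times(\nabla\times E)$ into $f$ gives

$$
(\beta A_0+\mathsf P)g_t=-\beta\mathsf L\,\nabla\cdot\mathcal F+(0,f_0,0),\qquad f_0=qE+\big(\nabla\times B-v\times(\nabla\times E)\big)\times B .
$$

Note that $f_0\cdot B=0$. Let $\Pi_0$ be the Euclidean projection onto $\ker\mathsf P$, and multiply by $\beta^{-1}\Pi_0+(I-\Pi_0)$. The right side remains regular at $\beta=0$. The matrix on the left becomes

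$$
\Pi_0A_0+\beta(I-\Pi_0)A_0+\mathsf P .
$$

It is invertible for $\beta>0$. At $\beta=0$, a null vector $x$ lies in $\ker\mathsf P$ and satisfies $x\cdot A_0x=0$, so $x=0$. ∎

The next theorem shows that uniformly smooth solutions are the rule. It is proved in Appendix A.

**Theorem 2.2.** *Let $\ell\ge3$ be an integer. Suppose the initial data $(g,B)$ are smooth, take values in $\mathcal K$, have $H^{\ell+1}$ norm at most $M$, and satisfy $\nabla\cdot B=0$. There are $T,C>0$ and a compact set $\mathcal K'$ of the same kind, all independent of $\beta\in(0,1]$, such that the solution is smooth on $[0,T]$, takes values in $\mathcal K'$, and satisfies*

$$
\|g\|_{H^\ell}+\|g_t\|_{H^{\ell-1}}+\|(E,B)\|_{H^{\ell+1}}\le C .
$$

A *force-free solution* is a pair $(\bar E,\bar B)$ with

$$
\bar B_t+\nabla\times\bar E=0,\quad \nabla\cdot\bar B=0,\quad \bar E\cdot\bar B=0,\quad |\bar E|<|\bar B|,\quad \bar q\bar E+\bar J\times\bar B=0 .
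$$

Its drift velocity $\bar v=\bar E\times\bar B/|\bar B|^2$ satisfies $\bar E=-\bar v\times\bar B$ and $\bar J-\bar q\bar v=\kappa\bar B$ for a scalar $\kappa$.

**Theorem 2.3.** *Let $(\bar E,\bar B)$ be a smooth force-free solution on $[0,T]$. For every bounded weak solution $U\in C([0,T];L^1)$ of (1.1) with values in $\mathcal G$, the quantity*

$$
\|E-\bar E\|_{L^2}^2+\|B-\bar B\|_{L^2}^2+\int\mathcal E_g\,dx
$$

*is at most $C$ times its initial value. The constant depends only on $T$ and $(\bar E,\bar B)$.*

No entropy condition is needed. The proof is given in Section 3.3.

### 2.2. An obstruction for fixed stencils

Consider a one-dimensional scheme with $B_1=1$,

$$
U_j^{n+1}=U_j^n-\lambda(\hat F_{j+1/2}-\hat F_{j-1/2}),\qquad \lambda=\Delta t/h\in(0,1)\text{ fixed}. \tag{2.6}
$$

We assume that $\hat F_{j+1/2}$ is a fixed function of the states in cells $j-k+1,\dots,j+k$, and that it commutes with rotations about the $x_1$-axis. Write transverse vectors as complex numbers. We also assume that the induction component has a consistent linearization as $(\rho,p,v,B_\perp)\to0$:

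$$
\hat F^B_{j+1/2}=\sum_l(\alpha_lv_{\perp,j+l}+\gamma_lB_{\perp,j+l})+O\big(\max(\rho+p+|v|^2+|B_\perp|^2)\big), \tag{2.7}
$$

with $\sum\alpha_l=-1$ and $\sum\gamma_l=0$. The Lax–Friedrichs flux with any linear reconstruction of the primitive variables is an example.

For $0<A\le1/2$, system (1.1) has the Alfvén wave solution

$$
\rho=p=\beta,\quad v_1=0,\quad B_\perp=Ae^{2\pi i(x_1-ct)},\quad v_\perp=-cB_\perp,\qquad c^2(1+wW^2)=1 . \tag{2.8}
$$

These solutions are smooth uniformly in $A$ and $\beta$. They have $c=1-O(\beta)$ and $\mathcal E_g=O(\beta)$.

**Theorem 2.4.** *There is $c_0>0$ such that, for every sufficiently small $h$, some amplitude $A$ has the following property. If $\sigma\ge c_0^{-1}h^{-24k}$, then one step of (2.6) from the exact point values of (2.8) either leaves $\mathcal G$ or produces a gas energy at least $c_0\sigma h^{12k}$ times the exact one.*

*Proof.* Put $\theta=2\pi h$. A shift by one cell acts on the data as a rotation by $\theta$. Hence $D$, $m_1$ and $\mathcal E$ are unchanged in every cell. By (2.7), $B_\perp$ is multiplied by

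$$
z=P(\theta)+O(A+\beta/A),\qquad P(\theta)=1-\lambda(1-e^{-i\theta})\sum_l(\gamma_l-\alpha_l)e^{il\theta}.
$$

The trigonometric polynomial $P$ has degree at most $k$, with $P(0)=1$ and $P'(0)=-i\lambda$. If $|P|\equiv1$, then $P$ would be a monomial and $\lambda$ an integer. So $|P|^2-1$ is nonzero and vanishes to order at most $4k$ at $0$. Taking $A=c_1h^{4k}$ with $c_1$ small, and $\beta\le A^2$, gives

$$
\big||z|^2-1\big|\ge c_2h^{4k}.
$$

Every admissible state with $B_1=1$ satisfies

$$
\mathcal E-m_1-\tfrac12=(\mathcal E_g-m_{g,1})+\tfrac12\big(E_1^2+(E_2-B_3)^2+(E_3+B_2)^2\big),
$$

and both terms on the right are nonnegative. The left side is $O(\beta)$ initially and is unchanged by the step. If the new state is admissible, it therefore has $|E|^2=|B_\perp|^2+O(\sqrt\beta)$. Conservation of $\mathcal E$ now yields

$$
\mathcal E_g^{\rm new}=A^2(1-|z|^2)+O(\sqrt\beta).
$$

For $\beta\le c_0h^{24k}$ with $c_0$ small, the first term dominates. It must be positive, and then $\mathcal E_g^{\rm new}\ge c_3h^{12k}$. ∎

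## 3. Numerical analysis techniques

### 3.1. Properties of admissible states

For $|v^*|<1$ and $B^*\in\mathbb R^3$, set

$$
\begin{aligned}
\xi^*&=\big(-\sqrt{1-|v^*|^2},\ -v^*,\ -(1-|v^*|^2)B^*-(v^*\cdot B^*)v^*,\ 1\big),\\
p_m^*&=\tfrac12\big((1-|v^*|^2)|B^*|^2+(v^*\cdot B^*)^2\big).
\end{aligned}
$$

We use the following results of Wu and Tang [16, 17], which are also recalled in [15].

**Lemma 3.1.** *Each $U\in\mathcal G$ has unique admissible primitive variables, and*

$$
\mathcal G=\{U:\ D>0,\ \ U\cdot\xi^*+p_m^*>0\ \text{ for all }v^*,B^*\}.
$$

*For $U\in\mathcal G$ and $|\theta|\le1$,*

$$
(U+\theta F_a(U))\cdot\xi^*+p_m^*+\theta\big(v_a^*p_m^*-B_a\,v^*\cdot B^*\big)\ge0 . \tag{3.1}
$$

*The admissible gas states form the open convex cone $\mathcal G_g=\{D>0,\ \mathcal E_g>(D^2+|m_g|^2)^{1/2}\}$, and $U^g\pm F_a^g$ lies in its closure.*

By Lemma 2.1(a), the primitive variables are smooth functions on $\mathcal G$.

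### 3.2. A discrete Poynting theorem

On the periodic grid of size $h$, let $\mathsf D=(\mathsf D_1,\mathsf D_2,\mathsf D_3)$ be the central difference of order $2r$:

$$
(\mathsf D_ax)_j=\frac1h\sum_{l=1}^rc_l(x_{j+ln_a}-x_{j-ln_a}),\qquad c_l=\frac{(-1)^{l+1}(r!)^2}{l\,(r-l)!\,(r+l)!}.
$$

Write $|c|=\sum_l|c_l|$, $\langle x\rangle=h^3\sum_jx_j$, $\langle x,y\rangle=\langle x\cdot y\rangle$ and $\|x\|^2=\langle x,x\rangle$. On the grid, $q$, $J$ and $f$ are defined with $\mathsf D$ in place of $\nabla$. The value $h=0$ refers to derivatives and integrals.

The expression $x\mathsf D_ay+y\mathsf D_ax$ is a sum of differences of the two-point quantities $x_jy_{j'}+x_{j'}y_j$. Summation by parts therefore gives

$$
|\langle\varphi,\ x\mathsf D_ay+y\mathsf D_ax\rangle|\le C\operatorname{Lip}(\varphi)\,\|x\|\,\|y\|. \tag{3.2}
$$

In particular, $\langle x,A\mathsf D_ax\rangle=O(\|x\|^2)$ for a symmetric Lipschitz matrix $A$. Estimate (3.2) also applies to

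$$
\mathsf M(u):=(\mathsf D\times u)\times u+(\mathsf D\cdot u)u=\sum_a(u_a\mathsf D_au+u\,\mathsf D_au_a)-\sum_au_a\mathsf Du_a .
$$

Let $X=(E,B)$ be any pair of fields with $\mathsf D\cdot B=0$, and put $\tau=B_t+\mathsf D\times E$. Substituting $E_t=\mathsf D\times B-J$ gives, at each point,

$$
\begin{aligned}
\partial_t\tfrac12(|E|^2+|B|^2)+B\cdot\mathsf D\times E-E\cdot\mathsf D\times B&=-J\cdot E+\tau\cdot B,\\
\partial_t(E\times B)-\mathsf M(E)-\mathsf M(B)&=-f+E\times\tau .
\end{aligned} \tag{3.3}
$$

**Lemma 3.2.** *Let $\bar v$ be Lipschitz in $(t,x)$, with $\sup|\bar v|<1$. The form*

$$
\mathsf B[X]=\big\langle\tfrac12(|E|^2+|B|^2)-\bar v\cdot(E\times B)\big\rangle
$$

*is equivalent to $\|X\|^2$. If $\mathsf D\cdot B=0$, then*

$$
\frac d{dt}\mathsf B[X]=\mathsf T[X]-\langle J-q\bar v,\ E+\bar v\times B\rangle+\langle\tau,\ B-\bar v\times E\rangle, \tag{3.4}
$$

*where $\mathsf T[X]=-\langle\bar v_t,E\times B\rangle-\langle\bar v,\mathsf M(E)+\mathsf M(B)\rangle$ satisfies $|\mathsf T[X]|\le C\|X\|^2$.*

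*Proof.* Subtract $\bar v$ times the second identity in (3.3) from the first, and sum. Then use (3.2) and

$$
J\cdot E-\bar v\cdot f=(J-q\bar v)\cdot(E+\bar v\times B). \tag{3.5}
$$

∎

### 3.3. Estimates uniform in the magnetization

Let $Y=(g,B)$ solve (2.1) with $\nabla$ replaced by $\mathsf D$, where $h>0$. Let $\bar Y=(\bar g,\bar B)$ satisfy $\mathsf D\cdot\bar B=0$, and set $\bar E=-\bar v\times\bar B$. Suppose that, for some $\bar R$,

$$
\begin{aligned}
\bar B_t+\mathsf D\times\bar E&=\tau_1,&\qquad A_0(\bar g)\bar g_t+\mathsf L(\bar g)\,\mathsf D\cdot\mathcal F(\bar g)&=(0,\bar R,0)+\tau_2,\\
\beta\bar R-\bar f&=\tau_3,&\bar B\cdot\bar R&=\tau_4,
\end{aligned} \tag{3.6}
$$

with $\|\tau_i\|\le\varepsilon$. Define the errors

$$
e=E-\bar E,\qquad b=B-\bar B,\qquad \delta=g-\bar g,\qquad \delta v=v-\bar v .
$$

Let $\Pi$ be the $A_0(\bar g)$-orthogonal projection onto $\ker\mathsf P(\bar B)$, and put

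$$
Q_1=\mathsf B[(e,b)]+\tfrac\beta2\langle\delta,A_0(\bar g)\delta\rangle,\qquad Q_2=\tfrac12\langle\Pi\delta,A_0(\bar g)\Pi\delta\rangle .
$$

**Lemma 3.3.** *Suppose $Y$ and $\bar Y$ take values in $\mathcal K$ and have Lipschitz constant at most $M$ in $(t,x)$, and that $|\bar R|\le M$. Then $\|\delta\|^2\le C(Q_1+Q_2)$ and*

$$
Q_1'\le C\big(Q_1+\varepsilon\sqrt{Q_1}\big),\qquad Q_2'\le C\Big(Q_2+\big(h^{-1}\sqrt{Q_1}+\varepsilon\big)\sqrt{Q_2}\Big).
$$

*The constant is independent of $h$ and $\beta$.*

*Proof.* Ohm's law for both fields gives

$$
e+\bar v\times b=-\delta v\times B . \tag{3.7}
$$

Split $\delta v=\delta v_\perp+\alpha\bar B$ with $\delta v_\perp\cdot\bar B=0$. Since $|\delta v|\le2$, (3.7) implies

$$
|\delta v_\perp|+|(I-\Pi)\delta|\le C|\delta v\times\bar B|\le C(|e|+|b|). \tag{3.8}
$$

This proves the first assertion.

*The gas.* By (2.2) and (2.5), $Y$ satisfies $A_0(g)g_t+\mathsf L(g)\mathsf D\cdot\mathcal F(g)=(0,R,0)$. Write $\mathcal F_a(g)-\mathcal F_a(\bar g)=G_a\delta$. The matrix $G_a$ is Lipschitz and equals $\partial_g\mathcal F_a(\bar g)+O(|\delta|)$. The commutator of $\mathsf D_a$ with $G_a$ is bounded in the norm $\|\cdot\|$, and $\mathsf D\delta$ and $g_t$ are bounded pointwise. Subtracting (3.6) therefore gives

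$$
A_0(\bar g)\delta_t+\sum_aA_a(\bar g)\mathsf D_a\delta=(0,R-\bar R,0)+\zeta,\qquad\|\zeta\|\le C(\|\delta\|+\varepsilon). \tag{3.9}
$$

Testing with $\beta\delta$ yields

$$
\frac d{dt}\frac\beta2\langle\delta,A_0\delta\rangle=\beta\langle\delta v,R-\bar R\rangle+O\big(Q_1+\varepsilon\sqrt{Q_1}\big). \tag{3.10}
$$

*The field.* Put $\iota=J-\bar J-(q-\bar q)\bar v$ and $\bar J'=\bar J-\bar q\bar v$. Lemma 3.2 and (3.7) give

$$
\frac d{dt}\mathsf B[(e,b)]=-\langle\delta v,\iota\times B\rangle+O\big(Q_1+\varepsilon\sqrt{Q_1}\big).
$$

Moreover,

$$
\iota\times B-q\,\delta v\times B+\bar J'\times b=f-\bar f=\beta(R-\bar R)+\tau_3 .
$$

Hence

$$
\frac d{dt}\mathsf B[(e,b)]=-\beta\langle\delta v,R-\bar R\rangle-\langle\delta v,\tau_3\rangle+\langle\delta v,\bar J'\times b\rangle+O\big(Q_1+\varepsilon\sqrt{Q_1}\big).
$$

The first term cancels against (3.10). In the next two, the contribution of $\delta v_\perp$ is controlled by (3.8). The parallel part $\alpha\bar B$ is controlled by $Q_1$ only with the weight $\beta$, but it meets the factors

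$$
\bar B\cdot\tau_3=\beta\tau_4,\qquad \bar B\cdot(\bar J'\times b)=-b\cdot\bar f=-\beta\,b\cdot\bar R+b\cdot\tau_3 .
$$

Since $\alpha$ is bounded and $\sqrt\beta\,\|\alpha\|\le C\sqrt{Q_1}$, these terms are $O(Q_1+\varepsilon\sqrt{Q_1})$. This proves the inequality for $Q_1$.

*Motion along the field.* Test (3.9) with $\Pi\delta$. Because $\Pi$ is $A_0$-orthogonal and Lipschitz,

$$
\langle\Pi\delta,A_0\delta_t\rangle=Q_2'+O(\|\Pi\delta\|\,\|\delta\|).
$$

By (3.2), $\langle\Pi\delta,A_a\mathsf D_a\Pi\delta\rangle=O(Q_2)$. By (3.8), $\|\mathsf D(I-\Pi)\delta\|\le Ch^{-1}\sqrt{Q_1}$. Finally, the velocity part of $\Pi\delta$ is parallel to $\bar B$, and (2.2) gives

$$
\bar B\cdot(R-\bar R)=-b\cdot R-\tau_4,
$$

where $R$ is bounded. The inequality for $Q_2$ follows. ∎

The next estimate requires no regularity of the gas. Suppose that $X=(E,B)$ satisfies

$$
E\cdot B=0,\qquad \mathsf D\cdot B=0,\qquad B_t+\mathsf D\times E=0 .
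$$

Suppose also that $|m_g|\le\mathcal E_g$, and that $m_g$ and $\mathcal E_g$ obey balance laws with sources $f$ and $J\cdot E$. Their fluxes are assumed bounded by $C$ times the sum of $\mathcal E_g$ over a fixed stencil. The case $m_g=0$, $\mathcal E_g=0$ is allowed.

**Lemma 3.4.** *Let $\bar v$ be as in Lemma 3.2, and let $\bar E=-\bar v\times\bar B$ with $\mathsf D\cdot\bar B=0$. Assume that, for a bounded function $\kappa$,*

$$
\|\bar B_t+\mathsf D\times\bar E\|+\|\bar J-\bar q\bar v-\kappa\bar B\|\le\varepsilon .
$$

*Then $Q=\mathsf B[(e,b)]+\langle\mathcal E_g-\bar v\cdot m_g\rangle$ is equivalent to $\|e\|^2+\|b\|^2+\langle\mathcal E_g\rangle$, and $Q'\le C(Q+\varepsilon\sqrt Q)$.*

*Proof.* Apply (3.4) to $(e,b)$, noting that $e+\bar v\times b=E+\bar v\times B$. By (3.5) and summation by parts in the gas equations,

$$
\langle J-q\bar v,E+\bar v\times B\rangle=\frac d{dt}\langle\mathcal E_g-\bar v\cdot m_g\rangle+O(\langle\mathcal E_g\rangle).
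$$

It remains to bound $\langle\kappa\bar B,E+\bar v\times B\rangle$. Since $B\cdot(E+\bar v\times B)=0$, we have

$$
\bar B\cdot(E+\bar v\times B)=-b\cdot e,
$$

which is quadratic in the error. ∎

**Remark 3.5.** Apart from the term containing $D$, the density of $Q$ equals $U\cdot\xi^*+p_m^*$ with $(v^*,B^*)=(\bar v,\bar B)$. The linear constraints used to prove the PCP property in [15, 17] are thus also the relative energy for the force-free limit.

*Proof of Theorem 2.3.* We check that Lemma 3.4, with $h=\varepsilon=0$, extends to weak solutions. Let $\bar X=(\bar E,\bar B)$, and denote polarized forms by two arguments. Then

$$
Q=\langle\mathcal E-\bar v\cdot m\rangle-2\mathsf B[X,\bar X]+\mathsf B[\bar X].
$$

The weak conservation laws give the first term the derivative $\mathsf T[X]+O(\langle\mathcal E_g\rangle)$. By (3.4), the last term has derivative $\mathsf T[\bar X]$. Polarizing (3.4) gives

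$$
\frac d{dt}\,2\mathsf B[X,\bar X]=2\mathsf T[X,\bar X]-\langle\kappa\bar B,E+\bar v\times B\rangle .
$$

After integration by parts in $\mathsf T$, this identity contains no spatial derivative of $X$. It is linear in $X$ and uses only Faraday's law and $\nabla\cdot B=0$, so it extends to weak solutions by mollification. Adding the three identities gives

$$
Q'=\mathsf T[X-\bar X]-\langle\kappa b,e\rangle+O(\langle\mathcal E_g\rangle)\le CQ .
$$

Gronwall's inequality completes the proof. ∎

## 4. Provably PCP schemes with uniform accuracy

### 4.1. Outline of the schemes

The unknowns are the usual conservative variables $U_j$. Fix $\lambda=\Delta t/h$ with

$$
6\lambda|c|<1 . \tag{4.1}
$$

Given $U^n$, a step has three parts.

1. Consider the ODE $U'=\mathcal L_h(U)$ of Section 4.2 with initial value $U^n$. Evaluate its Taylor polynomial of degree $N$:
$$
U^H=\sum_{i=0}^N\frac{\Delta t^i}{i!}U^{(i)}(0).
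$$

2. Compute the Lax–Friedrichs update
$$
U^L_j=U^n_j-\Delta t\,(\mathsf D\cdot F(U^n))_j+\lambda\sum_{a,l}|c_l|\big(U^n_{j+ln_a}-2U^n_j+U^n_{j-ln_a}\big).
$$

3. Set $U^{n+1}=U^L+\vartheta(U^H-U^L)$. Here $\vartheta$ is the largest member of a fixed finite subset of $[0,1]$, containing $0$ and $1$, for which all cells are admissible.

The Taylor coefficients are explicit functions of $U^n$. They require one primitive recovery per cell and linear solves with the matrix of Lemma 2.1(a).

### 4.2. The operator $\mathcal L_h$ and the semi-discrete PCP property

For two states $U,U'$, define the symmetric flux

$$
F_a^\sharp(U,U')=\tfrac12\big(F_a^g+F_a^{g\prime}\big)+\frac12
\begin{pmatrix}
0\\
(E\cdot E'+B\cdot B')n_a-E_aE'-E_a'E-B_aB'-B_a'B\\
n_a\times(E+E')\\
(E\times B'+E'\times B)_a
\end{pmatrix}.
$$

We add viscosity to the gas only. Let $\mathcal O$ be the set of pairs of gas states for which

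$$
U^g\pm\tfrac14(F_a^{g\prime}-F_a^g)\in\mathcal G_g,\qquad U^{g\prime}\pm\tfrac14(F_a^{g\prime}-F_a^g)\in\mathcal G_g,\qquad a=1,2,3 .
$$

This is an open symmetric cone containing the diagonal. Choose a smooth symmetric function $\chi(U^g,U^{g\prime})\in[0,1]$, homogeneous of degree zero, which equals $0$ near the diagonal and $1$ outside $\mathcal O$. Define

$$
\mathcal L_h(U)_j=\frac1h\sum_{a,l,\pm}\Big(\mp2c_lF_a^\sharp(U_j,U_{j\pm ln_a})+|c_l|\,\chi(U^g_j,U^g_{j\pm ln_a})\,(U^g_{j\pm ln_a}-U^g_j)\Big). \tag{4.2}
$$

Exchanges between pairs of cells are antisymmetric, so (4.2) is locally conservative. Let $\mathcal L_h^g$ be the same operator with the electromagnetic flux omitted.

**Lemma 4.1.** *The ODE $U'=\mathcal L_h(U)$ preserves $\mathsf D\cdot B=0$. Under this constraint it is equivalent to*

$$
B_t+\mathsf D\times E=0,\qquad \frac d{dt}U^g=\mathcal L_h^g(U^g)+(0,\ f,\ J\cdot E). \tag{4.3}
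$$

*Where $\chi=0$, this is (2.1) with $\nabla$ replaced by $\mathsf D$.*

*Proof.* The differencing in (4.2) turns an average $\frac12(x+x')$ into $\mathsf D_ax$. It turns a product average $\frac12(xy'+x'y)$ into $x\mathsf D_ay+y\mathsf D_ax$. The induction equation follows, and $\mathsf D\cdot\mathsf D\times=0$ gives the constraint.

The electromagnetic flux divergences in the momentum and energy equations are $-\mathsf M(E)-\mathsf M(B)$ and $B\cdot\mathsf D\times E-E\cdot\mathsf D\times B$. Subtracting (3.3) gives (4.3). ∎

**Theorem 4.2.** *For all admissible data with $\mathsf D\cdot B=0$, the semi-discrete solution exists for all $t\ge0$ and stays in $\mathcal G$.*

*Proof.* Let $t_*=h/(24|c|)$ and $U^+=U^g+t_*\mathcal L_h^g(U^g)$. In each cell, $U^+$ is a convex combination of states

$$
\Theta(\chi)=U^g\pm\tfrac14(F_a^{g\prime}-F_a^g)+\tfrac14\chi\,(U^{g\prime}-U^g).
$$

By Lemma 3.1,

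$$
\Theta(1)=\tfrac12U^g+\tfrac14(U^g\mp F_a^g)+\tfrac14(U^{g\prime}\pm F_a^{g\prime})\in\mathcal G_g .
$$

If $\chi<1$, then $\Theta(0)\in\mathcal G_g$ as well. Hence $U^+\in\mathcal G_g$.

It follows that $D'\ge-D/t_*$, so $D$ has a positive lower bound on bounded time intervals. Conservation bounds $D$, $D^+$, $\mathcal E_g$ and $B$ from above. Since $W\le\mathcal E_g/D$, the Lorentz factor is bounded and $\rho$ is bounded below.

The source in (4.3) drops out of (2.3), because $J\cdot E=v\cdot f$. Also,

$$
W(\mathcal E_g^+-v\cdot m_g^+)\ge D^+,\qquad W(\mathcal E_g-v\cdot m_g)-HD=-pW .
$$

Therefore

$$
t_*\frac p\rho\,D\,S'\ge(1-H)D^+=-\frac\Gamma{\Gamma-1}\,\frac p\rho\,D^+ .
$$

Thus $S$ is bounded below, and $p$ has a positive lower bound, on bounded time intervals. The solution remains in a compact subset of $\mathcal G$ and can be continued. ∎

The magnetic field has not been limited in this argument.

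### 4.3. The PCP property of the fully discrete schemes

**Theorem 4.3.** *Under (4.1), the scheme of Section 4.1 is locally conservative for every $N$. If $U^0$ is admissible and $\mathsf D\cdot B^0=0$, the same holds for every $U^n$.*

*Proof.* Every time derivative of (4.2) is a flux difference, and its magnetic part is a discrete curl. Thus $U^H$ is conservative and divergence-free. The same is true of $U^L$, whose viscosity commutes with $\mathsf D$. Both properties pass to $U^{n+1}$.

It remains to show that $\vartheta=0$ is allowed. With $\theta_{l,\pm}=\mp\operatorname{sgn}c_l$,

$$
U_j^L=(1-6\lambda|c|)U_j^n+\lambda\sum_{a,l,\pm}|c_l|\,(U^n+\theta_{l,\pm}F_a(U^n))_{j\pm ln_a}.
$$

Its density is positive because $|v|<1$. Apply (3.1) to each term in the sum. The terms $v_a^*p_m^*$ cancel in pairs. The magnetic terms add up to a multiple of $(\mathsf D\cdot B^n)_j=0$. Hence

$$
U_j^L\cdot\xi^*+p_m^*\ge(1-6\lambda|c|)(U_j^n\cdot\xi^*+p_m^*)>0 ,
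$$

and Lemma 3.1 applies. ∎

### 4.4. Accuracy independent of the magnetization

Define the filters

$$
\mathsf I_ax=\frac1h\sum_lc_l\int_{-lh}^{lh}x(\cdot+sn_a)\,ds,\qquad (\mathsf IB)_a=\Big(\prod_{a'\ne a}\mathsf I_{a'}\Big)B_a .
$$

Then $\mathsf D_a=\mathsf I_a\partial_a$ and $\mathsf IB=B+O(h^{2r})$. Moreover,

$$
\mathsf D\cdot\mathsf IB=\mathsf I_1\mathsf I_2\mathsf I_3\,\nabla\cdot B=0 .
$$

We initialize the scheme with the point values of $\rho$, $p$, $v$ and $\mathsf IB$.

**Theorem 4.4.** *Let $r\ge2$ and assume (4.1). Let $(g,B)$ solve (2.1) on $[0,T]$ with values in $\mathcal K$. Suppose its $C^{2r+1}_x$ norm and the $C^{2r}_x$ norm of its time derivative are at most $M$. Choose*

$$
N\ge2\log_2\sigma+2r\log_2(1/h). \tag{4.4}
$$

*There are $C,h_0>0$, independent of $\sigma\ge1$ and $N$, such that for $h\le h_0$ every step has $\vartheta=1$, and at all times $n\Delta t\le T$,*

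$$
\|B_h-B\|+\|E_h-E\|\le Ch^{2r},\qquad
\Big\|\frac{\rho_h}\rho-1\Big\|+\Big\|\frac{p_h}p-1\Big\|+\|v_h-v\|\le Ch^{2r-1}.
$$

By Theorem 2.2 with $\ell=2r+3$, the hypotheses hold for all fixed smooth divergence-free data with values in $\mathcal K$, on a time interval independent of σ and after enlarging $\mathcal K$.

*Proof.* Let $\bar Y$ consist of the grid values of the exact $g$ and $\mathsf IB$, and let $\bar R$ be the exact $R$. Then (3.6) holds with $\varepsilon=Ch^{2r}$. For $\tau_2$ and $\tau_4$ this follows from (2.2) and (2.4), so no factor σ appears.

We argue by induction under the hypothesis

$$
\|Y^n-\bar Y(n\Delta t)\|_\infty\le h , \tag{4.5}
$$

where $Y^n$ denotes the primitive variables of $U^n$. The error vanishes at $n=0$.

*Step 1: the flow over one step.* Lemma 2.1 is algebraic and also applies with $\mathsf D$ in place of $\nabla$. The ODE with $\chi=0$ therefore reads $Y'=\Phi(Y)$. The map $\Phi$ is holomorphic and $C/h$-Lipschitz in a complex maximum-norm ball about $Y^n$. The radius of this ball and the constant $C$ do not depend on $\beta$ or $h$.

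By (4.5), $Y^n$ is uniformly Lipschitz on the grid, so $\|\Phi(Y^n)\|_\infty\le C$. For small $h$, the solution starting from $Y^n$ consequently exists on the complex disc $|t|\le2\Delta t$ and satisfies

$$
\|Y(t)-Y^n\|_\infty\le Ch\big(e^{C|t|/h}-1\big)\le C'h . \tag{4.6}
$$

For real $t$, neighbouring scaled gas states differ by $O(h)$. By homogeneity, $\chi=0$ along this solution, so it solves the ODE (4.2). It is also uniformly Lipschitz in $(t,x)$. Lemma 3.3 therefore applies on $[0,\Delta t]$, with a slightly enlarged $\mathcal K$.

*Step 2: the Taylor remainder.* Cauchy's estimate, (4.6) and (4.4) give

$$
\|U^H-U(Y(\Delta t))\|_\infty\le Ch\,2^{-N}\le C\beta^2h^{2r+1}.
$$

By Lemma 2.1(a), the map $g\mapsto(D,m,\mathcal E)$ has inverse Jacobian of size at most $C\sigma$. Its second derivatives are bounded. Since $\sigma^2\cdot\beta^2h^{2r+1}$ is small, the inverse function theorem gives primitive variables $Y^{n+1}$ for $U^H$ with

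$$
\|Y^{n+1}-Y(\Delta t)\|_\infty\le C\beta h^{2r+1}. \tag{4.7}
$$

They are admissible. Hence $\vartheta=1$ and $U^{n+1}=U^H$.

*Step 3: summation.* The correction (4.7) changes $\sqrt{Q_1}$ and $\sqrt{Q_2}$ by at most $Ch^{2r+1}$. Together with Lemma 3.3, this gives

$$
\sqrt{Q_1^{n+1}}\le e^{C\Delta t}\sqrt{Q_1^n}+C\Delta t\,h^{2r}.
$$

Thus $\sqrt{Q_1}\le Ch^{2r}$, also at intermediate times. The second inequality of Lemma 3.3 then gives $\sqrt{Q_2}\le Ch^{2r-1}$.

The inverse inequality bounds the maximum-norm error by $Ch^{2r-5/2}$. This is at most $h$ for $r\ge2$ and small $h$, so (4.5) holds at the next step. Finally, $\rho_h/\rho=\tilde\rho_h/\tilde\rho$ and $p_h/p=\tilde p_h/\tilde p$, so the bound on $\delta$ controls the relative errors. ∎

Where $\chi=0$, Taylor arithmetic costs $O(N^2)$ operations per cell and step. The work needed for a prescribed relative accuracy therefore grows only like $\log^2\sigma$.

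### 4.5. Flows with shocks in the gas

The gas may develop shocks while the dominant field stays smooth. The semi-discrete scheme then still keeps the gas energy at its physical order of magnitude.

**Theorem 4.5.** *Let $r\ge2$, and let $(\bar E,\bar B)$ be a smooth force-free solution on $[0,T]$ with drift velocity $\bar v$. Take any admissible grid data with $\mathsf D\cdot B_h=0$ and, at $t=0$,*

$$
\|B_h-\mathsf I\bar B\|^2+\|E_h+\bar v\times\mathsf I\bar B\|^2+\langle\mathcal E_g\rangle\le\beta .
$$

*For $h\le h_0$, the solution of $U'=\mathcal L_h(U)$ satisfies, on $[0,T]$,*

$$
\langle\mathcal E_g\rangle\le C\beta,\qquad \|E_h-\bar E\|+\|B_h-\bar B\|\le C\big(\sqrt\beta+h^{2r}\big).
$$

*The constants $C$ and $h_0$ are independent of $\beta$ and of the gas data.*

*Proof.* Let $X^\circ$ solve the discrete force-free equations

$$
B_t=-\mathsf D\times E,\qquad E_t=\mathsf D\times B-J,\qquad J=\frac{qE\times B+(B\cdot\mathsf D\times B-E\cdot\mathsf D\times E)B}{|B|^2},
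$$

with initial value $(-\bar v\times\mathsf I\bar B,\ \mathsf I\bar B)$. These equations preserve $E\cdot B=0$, and they give $f=0$ and $J\cdot E=0$.

Apply Lemma 3.4 with no gas and with the reference field $(-\bar v\times\mathsf I\bar B,\mathsf I\bar B)$, whose residual is $O(h^{2r})$. We obtain $\|X^\circ-(\bar E,\bar B)\|\le Ch^{2r}$. The maximum-norm error is then at most $h$. Hence $X^\circ$ exists on $[0,T]$, and its drift velocity is uniformly subluminal. It is also uniformly Lipschitz in $(t,x)$, and its coefficient $\kappa$ is bounded.

Now apply Lemma 3.4 to the scheme, with $X^\circ$ as the reference and $\varepsilon=0$. Its hypotheses follow from Lemma 4.1, Theorem 4.2 and $|U^g|+|F_a^g|\le C\mathcal E_g$. We get $Q(t)\le CQ(0)\le C\beta$, which proves both estimates. ∎

## 5. Conclusions

We have shown that conservation, a discrete divergence constraint and the PCP property are compatible with high-order accuracy in all primitive variables, uniformly in the magnetization. The key is to reproduce both the energy and the momentum identities of Maxwell's equations on the grid. The discrete Lorentz force then does no work in the fluid frame and has no component along the magnetic field. The same identities give a uniform lifespan and the force-free limit at the PDE level.

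The results have limits. They concern periodic Cartesian grids, flat spacetime, the ideal equation of state and exact arithmetic. The uniform estimates exclude magnetic nulls and current sheets. Theorem 4.5 is semi-discrete. The fully discrete safeguard uses one blending parameter for the whole grid, and a local version would be preferable in practice. We report no numerical experiments.

## Appendix A. Proof of Theorem 2.2

For fixed $\beta$, the RMHD system is symmetrizable [14]. A smooth solution therefore exists and continues as long as its gradient is bounded and its values stay in a compact subset of $\mathcal G$ [11].

Write $\|\cdot\|_k$ for the $H^k$ norm, and set

$$
\mathcal N^2=\|(E,B)\|_{\ell+1}^2+\|g\|_\ell^2+\beta\|g\|_{\ell+1}^2 .
$$

Suppose that, on some time interval, $\mathcal N\le N_0$ and the values lie in a fixed compact neighbourhood $\mathcal K'$ of $\mathcal K$. Below, $O(1)$ denotes a bound depending on $N_0$ and $\mathcal K'$ but not on $\beta$. We use the standard Sobolev product and commutator estimates.

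*Step 1: time derivatives.* Lemma 2.1(b) and (2.4) give

$$
\|g_t\|_{\ell-1}+\|R\|_{\ell-1}+\sqrt\beta\,(\|g_t\|_\ell+\|R\|_\ell)=O(1).
$$

Differentiating $E\cdot B=0$ in time gives $J\cdot B=B\cdot\nabla\times B-E\cdot\nabla\times E$. Also $J\times B=\beta R-qE$. These relations determine $J$, and so

$$
\|J\|_\ell+\|(E_t,B_t)\|_\ell=O(1).
$$

*Step 2: derivatives of order $\ell+1$.* Write $v=V+\alpha B$ with $V=E\times B/|B|^2$. For $|\gamma|=\ell+1$, put

$$
(e,b)=\partial^\gamma(E,B),\qquad \iota=\partial^\gamma J-v\,\partial^\gamma q,\qquad \nu=\partial^\gamma V+\alpha b .
$$

Then $\|\nu\|_0=O(1)$. Differentiating $E=-V\times B$ gives

$$
e+v\times b=-\nu\times B-\Xi_1,\qquad \Xi_1=\partial^\gamma(V\times B)-\partial^\gamma V\times B-V\times b .
$$

The commutator $\Xi_1$ involves only $E$ and $B$. Hence $\|\Xi_1\|_1+\|\partial_t\Xi_1\|_0=O(1)$. Since $\iota=\nabla\times b-e_t-v\,\nabla\cdot e$, integration by parts gives

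$$
\langle\iota,\Xi_1\rangle=-\frac d{dt}\langle e,\Xi_1\rangle+O(1).
$$

Differentiating $qE+J\times B=\beta R$ shows that $\iota\times B-\beta\partial^\gamma R$ is $O(1)$ in $L^2$. Lemma 3.2, with $h=0$ and multiplier $v$, now yields

$$
\frac d{dt}\big(\mathsf B[(e,b)]+\langle e,\Xi_1\rangle\big)=-\beta\langle\nu,\partial^\gamma R\rangle+O(1). \tag{A.1}
$$

When (2.4) is differentiated, the commutators are $O(\beta^{-1/2})$ in $L^2$. Theref$$
\frac d{dt}\frac\beta2\langle\partial^\gamma g,A_0\partial^\gamma g\rangle=\beta\langle\partial^\gamma v,\partial^\gamma R\rangle+O(1). \tag{A.2}
$$

We have

$$
\partial^\gamma v-\nu=(\partial^\gamma\alpha)B+\Xi_2,\qquad \|\partial^\gamma\alpha\|_0+\|\Xi_2\|_1=O(\beta^{-1/2}).
$$

One integration by parts gives $\beta\langle\Xi_2,\partial^\gamma R\rangle=O(1)$. Since $B\cdot R=0$, the product $B\cdot\partial^\gamma R$ is a commutator, and it is $O(\beta^{-1/2})$ in $L^2$. The right sides of (A.1) and (A.2) thus add up to $O(1)$.

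*Step 3: the gas at order $\ell$.* Let $|\gamma|=\ell$ and $\delta=\partial^\gamma g$. Let $\Pi$ be the $A_0(g)$-orthogonal projection onto $\ker\mathsf P(B)$. The vector $(I-\Pi)\delta$ is a linear function, with coefficients smooth in $(g,B)$, of

$$
\partial^\gamma v\times B=-\partial^\gamma E-\big(\partial^\gamma(v\times B)-\partial^\gamma v\times B\big).
$$

The bracket contains at most $\ell-1$ derivatives of $v$. Hence

$$
\|(I-\Pi)\delta\|_1+\|\partial_t((I-\Pi)\delta)\|_0=O(1).
$$

Differentiate (2.4) and test with $\Pi\delta$. The commutators are $O(1)$, and so is $\|B\cdot\partial^\gamma R\|_0$. It follows that

$$
\frac d{dt}\langle\Pi\delta,A_0\Pi\delta\rangle=O(1).
$$

*Step 4: conclusion.* The lower-order norms, $\|\Xi_1\|_0$ and $\|(I-\Pi)\delta\|_0$ all grow at a rate $O(1)$. We integrate the preceding estimates and absorb $\langle e,\Xi_1\rangle$ by Young's inequality. For $t\le1$ this gives

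$$
\mathcal N(t)^2\le C_0+C_1t,
$$

where $C_0$ depends only on $\ell$, $\Gamma$, $\mathcal K'$ and $M$, and $C_1=O(1)$. Also $\|(g_t,B_t)\|_{L^\infty}=O(1)$. Choose $N_0^2=2C_0+1$. A continuity argument then gives $T>0$, independent of $\beta$, on which $\mathcal N\le N_0$ and the values remain in $\mathcal K'$. ∎
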